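\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\fK}{\mathfrak K}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf Sharp Dirichlet--Jordan Theorems for Convex and Polyhedral Partial Sums of Multiple Fourier Series}
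\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a bounded function on $\T^n$ whose gradient is a finite measure, and let $f^*$ be its precise representative. In this article, we prove that the cubic partial sums of the Fourier series of $f$, and more generally the sums over the dilates of any symmetric convex polytope, converge to $f^*$ outside a set of zero $(n-1)$-dimensional Hausdorff measure. When $n=2$, we prove that, outside a single set of zero length, the convergence holds uniformly over \emph{all} symmetric convex sets of bounded eccentricity. We also show that the size of the exceptional set is optimal, that neither the boundedness of $f$ nor the bound on the eccentricity can be removed, and that the planar statement fails for $n\ge3$. The main new tools are a packing estimate, summed over all scales, for the points near which $f$ oscillates along a segment, and a sparse covering of such segments by tubes. They reduce the problem to Carleson operators on lines.

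\smallskip
\noindent 2020 \emph{Mathematics Subject Classification}. Primary 42B05; Secondary 26B30, 42B25, 28A78.

\noindent\emph{Key words and phrases}. Dirichlet--Jordan theorem, multiple Fourier series, bounded variation, Hausdorff measure, Carleson operator.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $n\ge2$ and $\T^n:=\R^n/2\pi\Z^n$. Recall that $BV(\T^n)$ consists of all $f\in L^1(\T^n)$ whose distributional gradient $Df$ is a finite measure. By the Federer--Vol'pert theorem \cite[Theorem 3.78]{AFP}, at $\cH^{n-1}$-almost every point such a function has either a Lebesgue value or two one-sided values. Hence the \emph{precise representative}
\[
f^*(x):=\lim_{r\to0^+}\frac1{|B(x,r)|}\int_{B(x,r)}f(y)\,dy
\]
exists $\cH^{n-1}$-almost everywhere, and at a jump it is the mean of the one-sided values. For a bounded set $A\subset\R^n$, let
\[
S_Af(x):=\sum_{m\in A\cap\Z^n}\widehat f(m)e^{im\cdot x}.
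\]
On the circle, a $BV$ function is bounded, and the Dirichlet--Jordan theorem says that its Fourier series converges to $f^*$ everywhere, that is, $\cH^0$-almost everywhere. The corresponding problem in several variables is whether the Fourier series of a bounded $BV$ function converges to $f^*$ at $\cH^{n-1}$-almost every point. Convergence almost everywhere, or even outside a set of dimension $n-1$, does not answer it, since the whole jump set may then be exceptional.

Hardy \cite{Ha} extended the Dirichlet--Jordan theorem to double series under a condition on the mixed variation, which excludes even the characteristic function of a disc. For general summation sets in Hardy's class we refer to Telyakovskii and Temlyakov \cite{TT}, and for larger coordinate-dependent classes to the survey \cite{GS}. For the isotropic notion used here, Cesari \cite{Ce}, continuing work of Tonelli, proved the almost everywhere convergence of double Fourier series. After the Carleson--Hunt theorem \cite{Ca,Hu}, the almost everywhere convergence of cubic and polyhedral sums was obtained for all $L^2$ functions by Fefferman \cite{Fe2}, Sj\"olin \cite{Sj}, and Tevzadze \cite{Te}. Smaller exceptional sets are known for piecewise smooth functions \cite{BC} and for Dirichlet-type spaces, which admit no jumps (see \cite{Pe} and its references).

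The closest earlier result is due to Colzani \cite{Co}. He proved pointwise convergence, with estimates for the dimension of the divergence set, for kernels that are $O(|z|^{-\beta})$ and functions with $\alpha$ integrable derivatives, provided that $\alpha+\beta>n$. For $BV$ this requires $\beta>n-1$. It covers circular sums in the plane, where $\beta=3/2$. However, the Dirichlet kernel of a cube or of any polytope has only $\beta=1$, as does that of a general planar convex set. To our knowledge, the problem has remained open in all these cases, including that of square sums. We settle it here.

For $\kappa\ge1$, let $\cK_\kappa$ be the family of all compact convex sets $K=-K\subset\R^n$ with $B(0,1/\kappa)\subset K\subset\overline{B(0,\kappa)}$. Our first main result is as follows.

\begin{theorem}\label{t:plane}
Let $f\in BV(\T^2)\cap L^\infty(\T^2)$. Then there exists a set $Z\subset\T^2$ with $\cH^1(Z)=0$ such that, for any $x\notin Z$ and any $\kappa\ge1$,
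\[
\lim_{R\to\infty}\ \sup_{K\in\cK_\kappa}\left|S_{RK}f(x)-f^*(x)\right|=0.
\]
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item No smoothness or curvature of $K$ is assumed, and $K$ may depend on both $R$ and $x$. In particular, Theorem \ref{t:plane} contains restricted rectangular convergence, for rectangles of all orientations at once.
\item If $f$ is the characteristic function of a set of finite perimeter, then the limit is $1/2$ at almost every point of the reduced boundary.
\end{enumerate}
\end{remark}

In arbitrary dimension we obtain the following conclusion.

\begin{theorem}\label{t:poly}
Let $P=-P\subset\R^n$ be a compact convex polytope with nonempty interior, and let $f\in BV(\T^n)\cap L^\infty(\T^n)$. Then $\lim_{R\to\infty}S_{RP}f(x)=f^*(x)$ for $\cH^{n-1}$-almost every $x\in\T^n$.
\end{theorem}

\begin{remark}
By Lemma \ref{l:transfer}, the case of squares already implies Carleson's theorem for continuous functions on the circle. Thus the use of Carleson-type estimates below is unavoidable.
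\end{remark}

The next theorem shows that these results are sharp.

\begin{theorem}\label{t:sharp}
\begin{enumerate}[{\rm(i)}]
\item For any compact $E\subset\T^n$ with $\cH^{n-1}(E)=0$, there exists a bounded $f\in W^{1,1}(\T^n)$ whose cubic sums diverge at every point of $E$.
\item There exists $f\in W^{1,1}(\T^n)$ whose cubic sums are unbounded at every point of a set of positive $\cH^{n-1}$ measure.
\item If $n\ge3$, there exists a continuous $f\in W^{1,1}(\T^n)$ whose sums over the symmetric boxes with side ratios at most $2$ are unbounded at every point of a set of positive $\cH^{n-1}$ measure.
\item There exists a set $E\subset\T^2$ of finite perimeter such that the unrestricted rectangular sums of $\one_E$ diverge on a set of positive $\cH^1$ measure.
\end{enumerate}
\end{theorem}

The main difficulty is the following. The frequencies of $f$ of size $2^j$ can be controlled on $(n-1)$-dimensional sets by a trace inequality, but the resulting bounds are not summable in $j$, because a jump contributes equally at all scales. However, the slowly decaying tails of a Dirichlet kernel resonate with $f$ only along segments on which $f$ oscillates many times. We show that the sizes of the sets where this occurs are summable in $j$ (Proposition \ref{p:pack}). For polytopes, this and the Carleson--Hunt theorem with a large exponent suffice.

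For Theorem \ref{t:plane} the direction of resonance may depend on the point. We cover the oscillating segments by a sparse family of tubes and show that, at each level of oscillation, most points see only one direction (Lemma \ref{l:tubes}). Along this direction we apply the variational Carleson theorem of Oberlin et al.\ \cite{OSTTW} and the Carleson theorem for one-sided kernels of Becker et al.\ \cite{BDJST}. In all other directions an elementary estimate is enough.

Section \ref{s:osc} contains the reductions and the packing estimate. Section \ref{s:kernel} studies the Dirichlet kernels of planar convex sets. Theorems \ref{t:plane} and \ref{t:poly} are proved in Section \ref{s:proofs}, and Theorem \ref{t:sharp} in Section \ref{s:sharp}.

We close with our notation. On $\R^n$ we set $\widehat g(\xi):=\int e^{-ix\cdot\xi}g(x)\,dx$, and $\cM$ is the Hardy--Littlewood maximal operator on $\R$. We write $a\lesssim b$ if $a\le Cb$. The constants may depend on $n$, $\kappa$, $P$, $f$, and fixed exponents and auxiliary functions, but never on the scale, the point, or the set $K\in\cK_\kappa$.

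\section{Oscillation of $BV$ Functions along Segments}\label{s:osc}

\subsection{Preliminaries}\label{s:pre}

In Sections \ref{s:osc}--\ref{s:proofs}, we fix $\kappa$ and a real-valued $f\in BV(\T^n)\cap L^\infty(\T^n)$. Choose real radial functions $\phi_0,\phi_1$ with $\widehat\phi_0,\widehat\phi_1\in C_c^\infty$ such that $\widehat\phi_0$ equals $1$ near the origin and is supported in $B(0,1/\kappa)$, while $\widehat\phi_1=1$ on $B(0,2\kappa)$. For $j\in\mathbb N$, we always write
\[
N:=2^j,\qquad f_j:=f(\cdot/N),\qquad \psi:=\phi_1-\phi_0,\qquad F:=F_j:=\psi*f_j .
\]
After multiplying $f$ by a constant, we may assume that $|f|$, $|F|$, $|\nabla F|$, and $|\nabla^2F|$ are at most $1$. Since $\psi$ is the divergence of a Schwartz vector field,
\begin{equation}\label{e:dom}
|F|+|\nabla F|\lesssim(1+|\cdot|)^{-n-3}*|Df_j|.
\end{equation}
On $2\pi N$-periodic functions, $S_K$ denotes the operator with multiplier $\one_K$. For $K\in\cK_\kappa$,
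\[
S_{NK}f(x)=\phi_0*f_j(Nx)+S_KF_j(Nx).
\]
By the Federer--Vol'pert theorem, for $\cH^{n-1}$-almost every $x$, the functions $f(x+\cdot/N)-f^*(x)$ converge in $L^1_{\rm loc}$ to an odd function. At such points, $\phi_0*f_j(Nx)\to f^*(x)$ and
\begin{equation}\label{e:odd}
\lim_{j\to\infty}\left[F_j(Nx+z)+F_j(Nx-z)\right]=0\quad\text{for any }z\in\R^n.
\end{equation}
Since $\kappa$ is arbitrary, Theorems \ref{t:plane} and \ref{t:poly} therefore follow if, $\cH^{n-1}$-almost everywhere,
\begin{equation}\label{e:goal}
\lim_{j\to\infty}\sup_K|S_KF_j(Nx)|=0,
\end{equation}
where $K$ runs over $\cK_\kappa$ and over $\{RP:1\le R<2\}\subset\cK_\kappa$, respectively.

The set where \eqref{e:goal} fails is Borel. By Frostman's lemma \cite[Theorem 8.8]{Ma}, it suffices to prove \eqref{e:goal} $\nu$-almost everywhere, where $\nu$ is an arbitrary measure on $[0,2\pi]^n$ with $\nu(B(x,r))\le r^{n-1}$ for all balls. Fix such a $\nu$, and note that it vanishes on $\cH^{n-1}$-null sets. Let $\nu_j$ be its image under $x\mapsto Nx$, so that
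\begin{equation}\label{e:frost}
\nu_j(B(y,r))\le N^{1-n}r^{n-1}.
\end{equation}
Let $\mu_j$ be $N^{1-n}$ times the Lebesgue measure on $[0,2\pi N]^n$.

\subsection{A Packing Estimate}

For a Lipschitz function $g$, $y\in\R^n$, $\theta\in\mathbb S^{n-1}$, and $\rho>0$, let
\[
V_\rho g(y,\theta):=\int_{-\rho}^{\rho}\Big|\frac d{dt}g(y+t\theta)\Big|\,dt .
\]
The next proof telescopes a monotone quantity over the scales. Related devices appear in \cite{CKN,St}.

\begin{proposition}\label{p:pack}
There exists a constant $C_0\ge1$ with the following property. For $\rho\ge2$, let
$\cB_{j,\rho}:=\{y:\sup_\theta V_\rho F_j(y,\theta)>C_0\}$
and $\cB^+_{j,\rho}:=\{y:\dist(y,\cB_{j,\rho})\le\rho\}$. Then
\[
\sum_{j\in\mathbb N}\mu_j(\cB^+_{j,\rho})\lesssim\rho^{4n}.
\]
\end{proposition}

\begin{proof}
Fix $\theta$, and let $G_t$ be the heat semigroup along $\theta$, with multiplier $e^{-t(\theta\cdot\xi)^2}$. The function $v(t):=\|\partial_\theta G_tf\|_{L^1(\T^n)}$ is nonincreasing and bounded by $|Df|(\T^n)$. Let $u_j:=\partial_\theta G_1f_j$ and $E_j:=G_{\rho^2}|u_j|-|G_{\rho^2}u_j|\ge0$. By scaling and telescoping,
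\[
\sum_j\int E_j\,d\mu_j=\sum_j\left[v(4^{-j})-v((1+\rho^2)4^{-j})\right]\lesssim\log\rho .
\]
Since $|f|\le1$, we have $|G_{\rho^2}u_j|\lesssim1/\rho$. Moreover, $\partial_\theta F_j=\psi_\theta*u_j$, where $\widehat\psi_\theta(\xi):=\widehat\psi(\xi)e^{(\theta\cdot\xi)^2}$ and $\|\psi_\theta\|_1\lesssim1$. Hence
\[
V_\rho F_j(\cdot,\theta)\le C\rho\,G_{\rho^2}|\partial_\theta F_j|\le C_1+C\rho\,|\psi_\theta|*E_j
\]
with a constant $C_1$ independent of $j$, $\rho$, and $\theta$. Consequently, the functions
\[
H_j(y):=\int_{\mathbb S^{n-1}}\left(V_\rho F_j(y,\theta)-C_1\right)_+d\theta
\]
satisfy $\sum_j\int H_j\,d\mu_j\lesssim\rho\log\rho$. Let $C_0:=C_1+2$. The function $V_\rho F_j$ is $2\rho$-Lipschitz in $y$ and $2\rho^2$-Lipschitz in $\theta$. Therefore,
\[
\one_{\cB^+_{j,\rho}}(y)\lesssim\rho^{n+2(n-1)}\int_{B(y,2\rho)}H_j(z)\,dz .
\]
Integrating with respect to $\mu_j$, using periodicity, and summing in $j$, we obtain the assertion.
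\end{proof}

If $T\ge\rho$, a segment of length $2T$ splits into at most $3T/\rho$ pieces of length at most $\rho$. On a piece not contained in $\cB_{j,\rho}$, the variation of $F$ is at most $C_0$. Thus
\begin{equation}\label{e:outside}
\int_{-T}^T\big(|\partial_\theta F|\,\one_{\R^n\setminus\cB_{j,\rho}}\big)(y+t\theta)\,dt\le\frac{3C_0T}{\rho}.
\end{equation}

\section{Dirichlet Kernels of Planar Convex Sets}\label{s:kernel}

In this section, $n=2$. For $K\in\cK_\kappa$, $y\in\R^2$, and a bounded compactly supported $\eta$, let
\[
D_K(z):=\frac1{4\pi^2}\int_Ke^{iz\cdot\xi}\,d\xi
\quad\text{and}\quad
\cI_K(y,\eta):=\int_{\R^2}D_K(z)\eta(z)F(y-z)\,dz .
\]

\subsection{Estimates on a Single Annulus}

Given a unit vector $e$, we use the coordinates $z_1:=z\cdot e$ and $z_2:=z\cdot e^\perp$. Let $J$ be the projection of $K$ onto the second axis and, for $\xi\in J$, let $h(\xi):=\max\{t:(t,\xi)\in K\}$. Then $h$ is concave and continuous, and $h_0:=\max h\ge1/\kappa$. Let
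\[
\Phi:=h_0-h,\qquad\ell(u):=|\{\xi\in J:\Phi(\xi)\le u\}|,\qquad J_0:=\{\xi\in J:h(\xi)\ge h_0/2\}.
\]
Integration in the first variable and the symmetry of $K$ give
\begin{equation}\label{e:D}
D_K(z)=\frac1{2\pi^2z_1}\im\int_Je^{i(z_1h(\xi)+z_2\xi)}\,d\xi .
\end{equation}
In particular, $|D_K(z)|\lesssim1/|z|$.

\begin{lemma}\label{l:vdc}
Let $u>0$, $z_1\ne0$, and $|z_1|u\ge4\kappa|z_2|$. If $b$ is a function whose supremum norm and total variation are $O(1)$, then
\[
\bigg|\int_{\{\Phi>u\}}e^{i(z_2\xi-z_1\Phi(\xi))}b(\Phi(\xi))\,d\xi\bigg|\lesssim\frac{\ell(u)-\ell(u/2)}{|z_1|u}.
\]
\end{lemma}

\begin{proof}
The set $\{\Phi>u\}$ has at most two components. Each is adjacent to an interval on which $\Phi$ passes from $u/2$ to $u$, and the length $l$ of this interval is at most $\min\{2\kappa,\ell(u)-\ell(u/2)\}$. By convexity, $|\Phi'|\ge u/l$ on the component. There the derivative of the phase is monotone and has modulus at least $|z_1|u/(2l)$. Van der Corput's first derivative test now applies.
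\end{proof}

Taking $u:=h_0/2$, we find that, if $|z_1|\ge8\kappa^2|z_2|$, then
\begin{equation}\label{e:D0}
D_K(z)=\frac1{2\pi^2z_1}\im\int_{J_0}e^{i(z_1h(\xi)+z_2\xi)}\,d\xi+O(z_1^{-2}).
\end{equation}

By a \emph{$T$-cutoff} we mean a Borel function which vanishes outside $\{T/2<|z|\le T\}$ and has total variation $O(1)$ on every line through the origin. The use of the widths of caps in the next proof goes back to Podkorytov \cite{Po}.

\begin{lemma}\label{l:annulus}
Let $T,H\ge1$ and $\delta>0$, and let $\eta$ be a $T$-cutoff. Assume that $\int_{B(y,T)}(|F|+|\nabla F|)\le HT$ and that $\eta$ vanishes on $\R\theta$ whenever $V_TF(y,\theta)>\delta T$. Then
\[
|\cI_K(y,\eta)|\lesssim H\left(\delta^{1/2}+T^{-1/2}\right).
\]
\end{lemma}

\begin{proof}
Let $\ell_\theta$ denote $\ell(1/T)$ for the choice $e=\theta$. Note that $\int_{\{\Phi\le1/T\}}|\Phi'|\le2/T$. Hence, if $\ell_\theta>\lambda$, then, on a part of $\partial K$ of length at least $\lambda/2$, the outer normal makes an angle at most $4/(T\lambda)$ with $\theta$. The length of $\partial K$ is at most $2\pi\kappa$, so Fubini's theorem yields
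\begin{equation}\label{e:caps}
|\{\theta:\ell_\theta>\lambda\}|\lesssim\frac1{T\lambda^2}
\quad\text{and hence}\quad
\int_{\{\ell_\theta>\lambda\}}\ell_\theta\,d\theta\lesssim\frac1{T\lambda}.
\end{equation}

Write $\cI_K(y,\eta)$ in polar coordinates and use \eqref{e:D0} with $e=\theta$ and $z_2=0$. The error term contributes $O(H/T)$. On the line $\R\theta$, the main term is a constant multiple of
\[
\im\int_\R A_\theta'(t)\,{\rm sgn}(t)\,\eta(t\theta)F(y-t\theta)\,dt,
\quad\text{where}\quad A_\theta(t):=\int_{J_0}\frac{e^{ith(\xi)}}{ih(\xi)}\,d\xi .
\]
Lemma \ref{l:vdc} with $u=1/T$ shows that $|A_\theta(t)|\lesssim\ell_\theta$ for $|t|\ge T/2$. Integrating by parts, we bound the above integral by $C\ell_\theta(1+v_\theta)$. Here $v_\theta:=0$ if $\eta$ vanishes on $\R\theta$, and otherwise $v_\theta:=\int_{T/2\le|t|\le T}|\partial_\theta F(y-t\theta)|\,dt$. By assumption, $v_\theta\le\delta T$ and $\int v_\theta\,d\theta\lesssim H$. Using \eqref{e:caps} with $\lambda=T^{-1/2}$ and with $\lambda=\delta^{1/2}$, we obtain $\int\ell_\theta\,d\theta\lesssim T^{-1/2}$ and $\int\ell_\theta v_\theta\,d\theta\lesssim H\delta^{1/2}$.
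\end{proof}

\subsection{Maximally Modulated Singular Integrals}

We use two known results. The first is the case $r=3$, $p=2$ of \cite[Theorem 1.2]{OSTTW}, written in terms of the Hilbert kernel.

\begin{lemma}\label{l:var}
For a Schwartz function $g$ on $\R$, let $U_x(\lambda):={\rm p.v.}\int e^{-i\lambda t}g(x-t)\,dt/t$, and let $\mathcal Vg(x)$ be the sum of the supremum norm and the $3$-variation of $\lambda\mapsto U_x(\lambda)$. Then $\|\mathcal Vg\|_2\lesssim\|g\|_2$.
\end{lemma}

The second follows by interpolation from \cite[Theorem 1.1]{BDJST}, applied on $\R$ with linear phases. It requires no regularity of the kernel in $x$.

\begin{lemma}\label{l:onesided}
Let $\alpha\in(0,1)$ and $p\in(1,2)$. Let $\mathsf K$ be measurable with $|\mathsf K(x,y)|\le|x-y|^{-1}$ and
$|\mathsf K(x,y)-\mathsf K(x,y')|\le|y-y'|^\alpha|x-y|^{-1-\alpha}$ whenever $2|y-y'|\le|x-y|$. If the operator
\[
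g\mapsto\sup_{0<a<b}\ \sup_{|x'-x|<a}\bigg|\int_{a<|x'-y|<b}\mathsf K(x',y)g(y)\,dy\bigg|
\]
has norm at most $1$ on $L^2(\R)$, then the operator
\[
g\mapsto\sup_{\lambda\in\R}\ \sup_{0<a<b}\bigg|\int_{a<|x-y|<b}\mathsf K(x,y)e^{i\lambda y}g(y)\,dy\bigg|
\]
is bounded on $L^p(\R)$, with a bound depending only on $\alpha$ and $p$.
\end{lemma}

\begin{definition}
For a function $k$ on $\R\setminus\{0\}$, let $k_{a,b}:=k\one_{\{a<|t|<b\}}$. A family $\fK$ of such functions is \emph{$(\alpha,A)$-admissible} if every $k\in\fK$ satisfies
\[
|k(t)|\le\frac A{|t|}\quad\text{and}\quad|k(t)-k(t')|\le A\frac{|t-t'|^\alpha}{|t|^{1+\alpha}}\quad\text{for }2|t-t'|\le|t|,
\]
and if $\|\sup_{k\in\fK}\sup_{0<a<b}|k_{a,b}*g|\,\|_2\le A\|g\|_2$ for any $g\in L^2(\R)$. In this case, let
\[
\cC^{a,b}g(x):=\sup_{k\in\fK}\ \sup_{\lambda\in\R}\ \sup_{a<a'<b'<b}\bigg|\int_\R e^{i\lambda t}k_{a',b'}(t)g(x-t)\,dt\bigg|.
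\]
\end{definition}

For such a family and $p\in(1,2)$, we have
\begin{equation}\label{e:carl}
\|\cC^{0,\infty}g\|_p\le C_{\alpha,p}A\|g\|_p .
\end{equation}
To see this, we linearize the supremum by a one-sided kernel, as in \cite{BJT}. By separability and monotone convergence, we may assume that $\fK$ is finite. Let $x\mapsto k^x\in\fK$ be a measurable maximizing choice, and let $\mathsf K(x,y):=k^x(x-y)$. Since $|k_{a,b}*g(x')-k_{a,b}*g(x)|\lesssim A\cM g(x)$ for any $g$ and $|x-x'|<a$, Lemma \ref{l:onesided} applies to $\mathsf K/(CA)$.

We need the following local form of \eqref{e:carl}, which we prove by the John--Nirenberg argument \cite{JN}.

\begin{lemma}\label{l:JN}
Let $\fK$ be $(\alpha,A)$-admissible, $p\in(1,2)$, $\gamma,\lambda>0$, and $0<a_0\le b$. Let $I_0$ and $Y$ be bounded intervals with $|I_0|=b$, and let $g:\R\times Y\to[-1,1]$ be continuous. Let $\Theta:=A|Y|^{1-1/p}\gamma^{1/p}$. Denote by $G$ the set of all $x\in I_0$ for which there exists $a\in[a_0,b]$ such that
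\[
\int_Y\int_{x-r}^{x+r}|g(t,u)|\,dt\,du\le\gamma r\ \text{ for any }r\in[a,2b]
\quad\text{and}\quad
\int_Y\cC^{a,b}[g(\cdot,u)](x)\,du>\lambda\Theta .
\]
Then $G$ is covered by intervals of length at least $a_0$ and of total length at most $Ce^{-c\lambda}b$, where $c,C>0$ depend only on $\alpha$ and $p$.
\end{lemma}

\begin{proof}
Call a dyadic subinterval $I$ of $I_0$ \emph{good} if $|I|\ge a_0$ and $\int_Y\int_{3I'}|g|\le2\gamma|I'|$ for every dyadic $I'$ with $I\subset I'\subset I_0$. Ancestors of good intervals are good. Let $m_I(u):=(|I|^{-1}\int_{3I}|g(t,u)|^p\,dt)^{1/p}$. By $|g|\le1$ and H\"older's inequality,
\begin{equation}\label{e:mI}
\int_Ym_I(u)\,du\lesssim\Theta\quad\text{for any good }I.
\end{equation}
Let $\mathcal S^{a,b}:=\int_Y\cC^{a,b}[g(\cdot,u)]\,du$, with $\mathcal S^{a,a}:=0$. For good $I\subset I'$, let $\mathsf n(I,I'):=\sup_I\mathcal S^{|I|,|I'|}$. Then $\mathsf n(I,I'')\le\mathsf n(I,I')+\mathsf n(I',I'')$ and, by the size condition and \eqref{e:mI}, $\mathsf n(I,I')\lesssim\Theta$ when $I'$ is the parent of $I$.

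Let $x,x'\in I$ and $|I|<a'<b'<|I'|$. The function $k_{a',b'}(x-\cdot)-k_{a',b'}(x'-\cdot)$ is supported in $3I'$. Split $3I'$ along the increasing chain of intervals $3I''$, where $I\subset I''\subset I'$. On the piece corresponding to $I''$, this function has $L^{p'}$ norm $O(A(|I|/|I''|)^\beta|I''|^{-1/p})$, where $\beta:=\min\{\alpha,1-1/p\}$. The modulation depends on $x$ only through a unimodular factor. Thus H\"older's inequality and \eqref{e:mI} give
\[
\mathsf n(I,I')\le\inf_I\mathcal S^{0,|I'|}+C\Theta .
\]
By \eqref{e:carl} and \eqref{e:mI}, we also have $\int_{I'}\mathcal S^{0,|I'|}\lesssim\Theta|I'|$. Hence, for a large constant $C_2$, the maximal good intervals $I\subset I'$ with $\mathsf n(I,I')>C_2\Theta$ have total length at most $|I'|/2$. By maximality, they satisfy $\mathsf n(I,I')\le C_3\Theta$ with some $C_3\ge C_2$.

We may assume $G\neq\emptyset$, so that $I_0$ is good. Iterate the above selection, starting from $I_0$. The intervals of generation $l$ have total length at most $2^{-l}b$ and cover every good $I$ with $\mathsf n(I,I_0)>lC_3\Theta$. Finally, if $x\in G$, then the dyadic interval $I\ni x$ with $a\le|I|<2a$ is good, and $\mathsf n(I,I_0)\ge(\lambda-C)\Theta$. The lemma follows.
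\end{proof}

\subsection{Estimates on a Strip}

Fix an even $\zeta\in C_c^\infty(-2,2)$ which equals $1$ on $[-1,1]$ and is nonincreasing on $[0,\infty)$. For $i\in\Z$, let $\zeta_i(t):=\zeta(2^{-i}t)-\zeta(2^{1-i}t)$. The next lemma says that, on a line far from the origin and apart from a few scales, $D_K$ is a modulated singular kernel of small norm.

\begin{lemma}\label{l:strip}
Let $d\ge4\kappa$ and $W:=d^{84}$. There exist an absolute constant $\alpha>0$ and an $(\alpha,Cd^{-1/20})$-admissible family $\fK_d$ with the following property. For any $K\in\cK_\kappa$ and any unit vector $e$, there exists a sum $\omega$ of $O(d^{1/10}\log d)$ distinct functions $\zeta_i$ such that, whenever $d\le|z_2|\le W$,
\[
(1-\omega(t))D_K(t,z_2)=\im\big[e^{ih_0t}k(t)\big]+r(t)
\]
for some $k\in\fK_d$ and some $r$ with $\|r\|_{L^1(\R)}\lesssim W^{-2}$.
\end{lemma}

\begin{proof}
Let $\Lambda:=W^2$ and
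\[
k^0(t):=\frac1{2\pi^2t}\int_Je^{i(z_2\xi-t\Phi)}\,d\xi,\qquad
k^1(t):=\frac1{2\pi^2t}\int_Je^{i(z_2\xi-t\Phi)}\zeta(t\Phi/\Lambda)\,d\xi .
\]
By \eqref{e:D}, $D_K(t,z_2)=\im[e^{ih_0t}k^0(t)]$. Lemma \ref{l:vdc} with $u=\Lambda/|t|$ and the monotonicity of $\ell$ give
\begin{equation}\label{e:k01}
\sum_{i\in\Z}2^i\sup_{2^i\le|t|\le2^{i+1}}|k^0(t)-k^1(t)|\lesssim\Lambda^{-1}.
\end{equation}
Let $\Delta_i:=|\{\xi\in J:1/\Lambda<2^i\Phi(\xi)\le4\Lambda\}|$, so that $\sum_i\Delta_i\lesssim\log d$. Call $i$ \emph{regular} if $\Delta_i\le d^{-1/10}$, and let $\omega$ be the sum of $\zeta_i$ over the $O(d^{1/10}\log d)$ remaining indices. Let $k:=(1-\omega)k^1$. The bound for $r$ follows from \eqref{e:k01}. It remains to show that the family $\fK_d$ of all these $k$ is admissible.

Let $t\in{\rm supp}\,\zeta_i$. The integrand of $k^1$ vanishes where $2^i\Phi>4\Lambda$, and it equals $e^{iz_2\xi}+O(1/\Lambda)$ on the interval $\{2^i\Phi\le1/\Lambda\}$. Hence, if $i$ is regular,
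\begin{equation}\label{e:size}
|tk^1(t)|\lesssim d^{-1}+\Lambda^{-1}+\Delta_i\lesssim d^{-1/10}.
\end{equation}
Thus $|k(t)|\lesssim d^{-1/10}/|t|$ for all $t$. Since also $|k'(t)|\lesssim\Lambda/t^2$, the H\"older condition holds with constant $Cd^{-(1-\alpha)/10}\Lambda^\alpha$. This is $O(d^{-1/20})$ for a small absolute $\alpha$.

Next, let $g$ be a Schwartz function, let $0<a<b$, and let $\chi$ be the sum of $\zeta_i$ over all regular $i$ with $a<2^i<b$. By \eqref{e:size} and \eqref{e:k01},
\[
|k_{a,b}*g-(\chi k^0)*g|\lesssim d^{-1/10}\cM g .
\]
After telescoping, $\chi$ is a sum of $O(d^{1/10}\log d)$ dilates of $\pm\zeta$, so that $\|\widehat\chi\|_1\lesssim d^{1/10}\log d$. With the notation of Lemma \ref{l:var},
\[
(\chi k^0)*g(x)=\frac1{4\pi^3}\int_\R\widehat\chi(\lambda)\int_Je^{iz_2\xi}U_x(\Phi(\xi)-\lambda)\,d\xi\,d\lambda .
\]
Since $\Phi$ is convex, $v:=\one_JU_x(\Phi-\lambda)$ has $3$-variation $O(\mathcal Vg(x))$. Therefore, $\|v(\cdot+\epsilon)-v\|_3\lesssim\epsilon^{1/3}\mathcal Vg(x)$. Taking $\epsilon:=\pi/|z_2|$, we see that the inner integral is $O(d^{-1/3}\mathcal Vg(x))$. Altogether,
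$|k_{a,b}*g|\lesssim d^{-1/10}(\cM g+\mathcal Vg)$, and Lemma \ref{l:var} gives the required $L^2$ bound.
\end{proof}

\section{Proofs of Theorems \ref{t:plane} and \ref{t:poly}}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:plane}}

Let $n=2$. We first replace the partial sums by integrals over $B(0,N)$.

\begin{lemma}\label{l:period}
As $j\to\infty$, $S_KF(y)-\cI_K(y,\one_{B(0,N)})\to0$ uniformly in $y\in\R^2$ and $K\in\cK_\kappa$.
\end{lemma}

\begin{proof}
By \eqref{e:dom}, for any $y$ and any $\epsilon\in(0,1]$,
\begin{equation}\label{e:noatom}
\int_{B(y,\epsilon N)}(|F|+|\nabla F|)\lesssim N\sup_x|Df|(B(x,\epsilon)).
\end{equation}
The supremum tends to $0$ with $\epsilon$, because $|Df|$ has no atoms.

\emph{Step 1.} Fix $\delta\in(0,1)$ and let $\rho:=6C_0/\delta$. If $N\ge\rho$ and $V_NF(y,\theta)>\delta N$, then, by \eqref{e:outside}, the corresponding segment meets $\cB_{j,\rho}$ in a set of length at least $\delta N/2$. Then $\mu_j(\cB^+_{j,\rho})\gtrsim\delta$, which, by Proposition \ref{p:pack}, happens for only finitely many $j$. Hence $\sup_{y,\theta}V_NF(y,\theta)=o(N)$.

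Let $\chi$ be $\one_{B(0,1)}$ or a radial function in $C_c^\infty(B(0,1))$, and let $\chi_N:=\chi(\cdot/N)$. Fix $\epsilon>0$ and $\kappa'\ge1$. Lemma \ref{l:annulus} holds equally for $\cK_{\kappa'}$. Applying it on each dyadic annulus, with $H\lesssim1/\epsilon$, we obtain
\begin{equation}\label{e:top}
\cI_K\big(y,\chi_N\one_{\{|z|>\epsilon N\}}\big)\to0\quad\text{uniformly in }y\text{ and }K\in\cK_{\kappa'}.
\end{equation}

\emph{Step 2.} Write $F(y)=\sum_mc_me^{im\cdot y/N}$. Convolution with $D_K\chi_N$ multiplies $c_m$ by $(2\pi)^{-2}(\one_{NK}*\widehat\chi)(m)$. Let $K^+:=(1+1/N)K$ and $\Sigma_K:=N(K^+\setminus K)$. We claim that
\begin{equation}\label{e:shell}
\sum_{m\in\Sigma_K}|c_m|\to0\quad\text{uniformly in }K\in\cK_{\kappa'}.
\end{equation}
Choose a smooth $\chi$ with $\widehat\chi\ge\one_{B(0,1)}$. The shell $\Sigma_K$ has thickness comparable to $1$, so $\one_{\Sigma_K}*\widehat\chi\gtrsim\one_{\Sigma_K}$. The mean of $|F|$ over a period is $O(1/N)$. By Parseval's identity,
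\[
\sum_{m\in\Sigma_K}|c_m|^2\lesssim N^{-1}\left\|[(D_{K^+}-D_K)\chi_N]*F\right\|_\infty .
\]
For $|z|\le\epsilon N$ we use $|D_{K^+}-D_K|\lesssim1/N$ and \eqref{e:noatom}, and for $|z|>\epsilon N$ we use \eqref{e:top}. Thus the right-hand side is $o(1/N)$. Since $\Sigma_K$ contains $O(N)$ lattice points, \eqref{e:shell} follows from the Cauchy--Schwarz inequality.

\emph{Step 3.} Now choose a smooth $\chi$ equal to $1$ on $B(0,1/2)$. Then
\[
\left|\one_{NK}(m)-(2\pi)^{-2}(\one_{NK}*\widehat\chi)(m)\right|\lesssim[1+\dist(m,N\partial K)]^{-2}.
\]
If $c_m\ne0$, then $|m|$ is comparable to $N$, and so $m\in\Sigma_{K_l}$ for some $K_l:=(1+1/N)^lK$ with $l\in\Z$ and $|l|\lesssim N$. These sets belong to a fixed $\cK_{\kappa'}$, and $1+\dist(m,N\partial K)\gtrsim1+|l|$ on $\Sigma_{K_l}$. Summing \eqref{e:shell} over $l$ gives $S_KF(y)-\cI_K(y,\chi_N)\to0$ uniformly. By \eqref{e:top}, we may replace $\chi_N$ by $\one_{B(0,N)}$.
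\end{proof}

For $\cH^1$-almost every $x$, we have $\sup_{r\le1}|Df|(B(x,r))/r<\infty$ (see \cite[Theorem 2.56]{AFP}). By a countable decomposition, we may assume that this supremum is bounded on ${\rm supp}\,\nu$, and we let the constants depend on the bound. Let $E:={\rm supp}\,\nu_j$. By \eqref{e:dom} and periodicity,
\begin{equation}\label{e:growth}
\int_{B(y,r)}(|F|+|\nabla F|)\lesssim r\quad\text{for any }y\in E\text{ and }r\in[1,100N].
\end{equation}
Below, $s$ is an integer larger than a constant independent of $j$, and
\[
\delta_s:=2^{-s},\quad d_s:=\delta_s^{-1/4},\quad w_s:=\delta_s^{-7},\quad W_s:=\delta_s^{-21}=d_s^{84},\quad L_s:=W_s^2 .
\]
We omit the subscript $s$ when there is no ambiguity.

\begin{definition}
A segment $\sigma=\{c+t\theta:|t|\le T\}$ is \emph{$s$-heavy for} $y\in E$ if $T$ is a power of $2$,
\[
L_s\le T\le N,\qquad|c-y|\le4d_s,\qquad\text{and}\qquad V_TF(c,\theta)>\delta_sT .
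\]
Its \emph{tube} is $\tau:=\{c+t\theta+u\theta^\perp:|t|\le T,\ |u|<1\}$, and we write $T_\sigma=T_\tau:=T$. We denote by $\tau^*$ the rectangle with the same center and axis, half-length $5T$, and half-width $w_s$.
\end{definition}

The selection in the next proof is in the spirit of C\'ordoba and Fefferman \cite{CF}. The growth condition \eqref{e:growth} is what makes it work for tubes of arbitrary directions.

\begin{lemma}\label{l:tubes}
There exist finite families $\cT_{j,s}$ of tubes of $s$-heavy segments and Borel sets $Z_{j,s}$ such that
\begin{equation}\label{e:tubes}
\sum_j2^{-j}\sum_{\tau\in\cT_{j,s}}T_\tau\lesssim\delta^{-9},\qquad\sum_j\nu_j(Z_{j,s})\lesssim\delta,
\end{equation}
and the following holds. Suppose that some segment is $s$-heavy for $y\in E$, and let $T_s(y)$ be the largest half-length of such a segment. Then there exists $\tau=\tau_s(y)\in\cT_{j,s}$ with $y\in\tau^*$ and $T_\tau\ge T_s(y)$. If, moreover, $y\notin Z_{j,s}$, then every segment $\sigma$ that is $s$-heavy for $y$ satisfies
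\begin{equation}\label{e:angle}
T_\sigma\sin\angle(\sigma,\tau_s(y))\le W/4 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho:=6C_0/\delta\le L$ and $G:=\{z\in\cB_{j,\rho}:|\nabla F(z)|\ge\delta/8\}$. Let $U$ be the set of all points of $B(0,20N)$ at distance less than $1$ from $G$. By Proposition \ref{p:pack}, $\sum_j2^{-j}|U|\lesssim\delta^{-8}$. By \eqref{e:outside}, a heavy segment $\sigma$ meets $G$ in a set of length at least $\delta T_\sigma/4$. Since $|\nabla^2F|\le1$, we also have $\one_U(z)\lesssim\delta^{-3}\int_{B(z,2)}|\nabla F|$. Hence, by \eqref{e:growth}, the tube $\tau$ of a heavy segment with center $c_\tau$ satisfies
\begin{equation}\label{e:U}
|U\cap\tau|\ge\delta T_\tau/2\quad\text{and}\quad|U\cap B(c_\tau,30T_\tau)|\lesssim\delta^{-3}T_\tau .
\end{equation}

We select such tubes one at a time, in the order of nonincreasing length. A tube $\tau'$ may be selected if $|\tau'\cap\tau|\le\delta^6T_{\tau'}$ for every previously selected $\tau$. We pass to the next length only when no tube of the present length can be selected.

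At any finite stage, let $U_\tau$ be the part of $U\cap\tau$ not covered by the tubes selected after $\tau$. These sets are disjoint. We show by backward induction that $|U_\tau|\ge\delta T_\tau/4$. Indeed, the later tubes $\tau'$ that meet $\tau$ lie in $B(c_\tau,30T_\tau)$. By the induction hypothesis and \eqref{e:U}, they satisfy $\sum T_{\tau'}\lesssim\delta^{-4}T_\tau$. They therefore cover a part of $\tau$ of area at most $C\delta^2T_\tau\le\delta T_\tau/4$, as required.

Thus $\sum T_\tau\le4|U|/\delta$. The process stops, and the resulting family $\cT_{j,s}$ satisfies the first estimate in \eqref{e:tubes}. Moreover, for any $\tau\in\cT_{j,s}$,
\begin{equation}\label{e:local}
\sum_{\tau'\in\cT_{j,s},\ \tau'\subset B(c_\tau,30T_\tau)}T_{\tau'}\lesssim\delta^{-4}T_\tau .
\end{equation}

Let $\sigma$ be heavy for $y$. By maximality, its tube meets some selected $\tau$ with $T_\tau\ge T_\sigma$ in a set of area greater than $\delta^6T_\sigma$. This area is at most $4/\sin\angle(\sigma,\tau)$. It follows that
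\begin{equation}\label{e:assign}
T_\sigma\sin\angle(\sigma,\tau)\le4\delta^{-6}\le w/10\quad\text{and}\quad y\in\tau^*.
\end{equation}
Let $\tau_s(y)$ be a tube assigned in this way to a longest heavy segment.

Let $Z_{j,s}$ be the union of the sets $\tau^*\cap\tau'^*$ over all selected pairs with $T_{\tau'}\le T_\tau$ and $T_{\tau'}\sin\angle(\tau,\tau')\ge W/10$. Such an intersection has diameter $O(wT_{\tau'}/W)$ and, if it is nonempty, then $\tau'\subset B(c_\tau,30T_\tau)$. By \eqref{e:frost} and \eqref{e:local},
\[
\sum_j\nu_j(Z_{j,s})\lesssim wW^{-1}\delta^{-4}\delta^{-9}=\delta .
\]
Finally, let $y\notin Z_{j,s}$, let $\sigma$ be heavy for $y$, and let $\tau'$ be assigned to $\sigma$. Both $\tau'$ and $\tau_s(y)$ have half-length at least $T_\sigma$, so $T_\sigma\sin\angle(\tau',\tau_s(y))<W/10$. Together with \eqref{e:assign}, this gives \eqref{e:angle}.
\end{proof}

For $y\in E$, let $e_s$ be the direction of $\tau_s(y)$. If no segment is $s$-heavy for $y$, let $T_s(y):=0$ and let $e_s$ be arbitrary. Define
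\[
\Omega_s(y):=\{|z|\le N\}\cap\Big(\{|z|\le L_s\}\cup\big\{|z\cdot e_s|\le T_s(y),\ |z\cdot e_s^\perp|\le W_s\big\}\Big).
\]

\begin{proposition}\label{p:step}
There exist Borel sets $Z'_{j,s}$ with $\sum_s\sum_j\nu_j(Z'_{j,s})<\infty$ such that, for any $y\in E\setminus Z'_{j,s}$ and $K\in\cK_\kappa$,
\[
\left|\cI_K\big(y,\one_{\Omega_s(y)}-\one_{\Omega_{s-1}(y)}\big)\right|\lesssim s^22^{-s/160}.
\]
\end{proposition}

\begin{proof}
We include $Z_{j,s}\cup Z_{j,s-1}$ in $Z'_{j,s}$, and fix $y\in E$ outside this union. Quantities of level $s$ carry no subscript, and those of level $s-1$ carry the subscript $-$. Thus $T=T_s(y)$, $T_-=T_{s-1}(y)$, and $\delta_-=2\delta$. We use the coordinates determined by $e$.

An $(s-1)$-heavy segment of half-length at least $L$ is also $s$-heavy. Hence \eqref{e:angle} shows that
\begin{equation}\label{e:turn}
\text{if }T_-\ge L,\text{ then }T\ge T_-\text{ and }T_-\sin\angle(e,e_-)\le W/2 .
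\end{equation}
Define the possibly empty sets
\begin{align*}
X_1&:=\{L<|z_1|<T_-/L,\ \ W_-<|z_2|\le W\},\\
X_2&:=\{\max\{L,4T_-\}<|z_1|<T/10,\ \ |z_2|\le W\},
\end{align*}
and let $\eta:=\one_\Omega-\one_{\Omega_-}-\one_{X_1}-\one_{X_2}$. The functions $\eta$, $\one_{X_1}$, and $\one_{X_2}$ vanish outside $\{L_-<|z|\le N\}$.

\emph{Step 1: single annuli.} Let $T'$ be a power of $2$ with $L_-<T'\le N$, and suppose that $V_{T'}F(y,\theta)>2\delta T'$. We check that $\eta$, $\one_{X_1}$, and $\one_{X_2}$ vanish on $\sigma:=\{t\theta:|t|\le T'\}$.

The segment $y+\sigma$ is $(s-1)$-heavy for $y$. Thus $T'\le T_-$ and $|z\cdot e_-^\perp|\le W_-/4$ on $\sigma$. Hence $\sigma\subset\Omega_-$ and $\sigma\cap X_2=\emptyset$. Either $T'\le L$ or $y+\sigma$ is $s$-heavy, and in both cases $\sigma\subset\Omega$. A point $z\in\sigma\cap X_1$ would satisfy $|z|\le2T_-/L$ and so, by \eqref{e:turn}, $|z_2|\le W_-/4+1$, which is impossible.

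Lemma \ref{l:annulus} and \eqref{e:growth} now give the following fact: if a $T'$-cutoff $\eta'$ vanishes outside $\{\eta\ne0\}\cup X_1\cup X_2$, then
\begin{equation}\label{e:one}
|\cI_K(y,\eta')|\lesssim\delta^{1/2}.
\end{equation}

\emph{Step 2: the function $\eta$.} The three ranges
\[
L_-<|z|\le2L,\qquad T_-/(2L)\le|z|\le8T_-,\qquad T/20\le|z|\le2T
\]
meet $O(s)$ dyadic annuli. By \eqref{e:one}, these contribute $O(s\delta^{1/2})$ to $\cI_K(y,\eta)$. Let $2L<|z|\le N$, with $z$ outside these ranges.

If $|z|>8T_-$, then $z\notin\Omega_-\cup X_1$, and $z\in\Omega$ if and only if $z\in X_2$. So $\eta(z)=0$. If $|z|<T_-/(2L)$, then \eqref{e:turn} applies and
\[
\eta(z)=\one_{\{|z\cdot e^\perp|\le W_-\}}-\one_{\{|z\cdot e_-^\perp|\le W_-\}} .
\]
On the circle of radius $r$, this function is supported in a set of length $O(rW/T_-)$. Since $|D_K(z)|\lesssim1/|z|$, this region contributes $O(W/L)$. Therefore, $|\cI_K(y,\eta)|\lesssim s\delta^{1/2}$.

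\emph{Step 3: the exceptional set.} For each $\tau\in\cT_{j,s}$ with $T_\tau\ge10L$, use coordinates in which $\tau^*=[-5T_\tau,5T_\tau]\times[-w,w]$. Divide $[-5T_\tau,5T_\tau]$ into $100$ intervals $I_0$ of length $b:=T_\tau/10$. Let $p\in(1,2)$ be given by $1-1/p=1/3360$, so that $W^{1-1/p}=d^{1/40}$. We apply Lemma \ref{l:JN} to each $I_0$, with $a_0:=L$ and $\lambda:=s^2$, in the following cases:
\begin{enumerate}[(a)]
\item $\fK=\fK_d$, $g=F$, $Y=[-2W,2W]$, and $\gamma$ a sufficiently large constant;
\item $\fK=\{1/t\}$, $g=\partial_1F$, $Y=[(l-1)d,(l+2)d]$ with $l\in\Z\cap[-w,w]$, and $\gamma=12d\delta$.
\end{enumerate}
In case (a), $\Theta\lesssim d^{-1/40}=\delta^{1/160}$. In case (b), $\Theta\lesssim d\delta^{1/p}\le\delta^{1/4}$.

For each covering interval $I$ given by Lemma \ref{l:JN}, we add $I\times[-w,w]$ to $Z'_{j,s}$. Since $|I|\ge L\ge w$, this rectangle has $\nu_j$-measure $O(|I|/N)$. By \eqref{e:tubes},
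\[
\sum_j\nu_j(Z'_{j,s})\lesssim\delta+we^{-cs^2}\delta^{-9},
\]
which is summable in $s$.

From now on, let $y\notin Z'_{j,s}$. We may assume that $X_1\cup X_2\ne\emptyset$. Then $\tau:=\tau_s(y)$ is defined, $y\in\tau^*$, and $L<|z_1|<b$ on $X_1\cup X_2$. Let $X_0:=X_2\cap\{|z_2|<d\}$ and $X:=(X_1\cup X_2)\setminus X_0$.

\emph{Step 4: the set $X$.} Here $d\le|z_2|\le W$. Let $\omega$ be as in Lemma \ref{l:strip}. The function $\omega(z_1)\one_X$ is a sum of $O(sd^{1/10})$ cutoffs to which \eqref{e:one} applies. Hence Lemma \ref{l:strip} gives
\[
|\cI_K(y,\one_X)|\lesssim sd^{1/10}\delta^{1/2}+W^{-1}+\int_{-2W}^{2W}\cC^{L,b}[F(\cdot,u)](y_1)\,du,
\]
where $\cC$ is associated with $\fK_d$. By \eqref{e:growth}, the density condition of Lemma \ref{l:JN} holds at $y_1$ in case (a), with $a=L$. Thus the integral is $O(s^2\delta^{1/160})$.

\emph{Step 5: the set $X_0$.} Suppose that $X_0\neq\emptyset$. Let $a:=\max\{L,4T_-\}$, and let $Y$ be as in (b) with $ld\le y_2<(l+1)d$. We use \eqref{e:D0} and, for each $\xi\in J_0$, integrate by parts in $z_1$. Since $h\ge1/(2\kappa)$ on $J_0$,
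\[
|\cI_K(y,\one_{X_0})|\lesssim\frac dL+\int_Y\cC^{a,b}[\partial_1F(\cdot,u)](y_1)\,du,
\]
where $\cC$ is now associated with $\{1/t\}$.

Let $u\in Y$ and $r\in[a,2b]$, and let $T'$ be the least power of $2$ with $T'\ge r$. Then $|u-y_2|\le2d\le4d_-$ and $\max\{L_-,T_-\}<T'\le N$. By the maximality of $T_-$, the segment with center $(y_1,u)$, direction $e$, and half-length $T'$ is not $(s-1)$-heavy for $y$. Hence
\[
\int_{y_1-r}^{y_1+r}|\partial_1F(t,u)|\,dt\le2\delta T'\le4\delta r .
\]
This verifies the density condition in case (b), and so $|\cI_K(y,\one_{X_0})|\lesssim s^2\delta^{1/4}$. Adding the estimates of Steps 2, 4, and 5 proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:plane}]
Fix a large $s_0$. By \eqref{e:frost}, \eqref{e:tubes}, and Proposition \ref{p:step},
\[
\sum_j\nu_j\bigg(\bigcup_{\tau\in\cT_{j,s_0}}\tau^*\cup\bigcup_{s>s_0}Z'_{j,s}\bigg)<\infty .
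\]
By the Borel--Cantelli lemma, for $\nu$-almost every $x$ and all large $j$, the point $y=Nx$ lies outside this union. Then $\Omega_{s_0}(y)$ is the disc of radius $L_{s_0}$, whereas $\Omega_s(y)$ is the disc of radius $N$ once $L_s\ge N$. Summing the estimate of Proposition \ref{p:step} over $s>s_0$ and using Lemma \ref{l:period}, we obtain
\[
\limsup_{j\to\infty}\sup_K|S_KF_j(Nx)|\le\limsup_{j\to\infty}\sup_K\big|\cI_K\big(Nx,\one_{B(0,L_{s_0})}\big)\big|+C\sum_{s>s_0}s^22^{-s/160}.
\]
The kernels $D_K$ are even and uniformly bounded, so the first term on the right vanishes by \eqref{e:odd} and dominated convergence. Letting $s_0\to\infty$ gives \eqref{e:goal}, and hence Theorem \ref{t:plane}.
\end{proof}

\subsection{Proof of Theorem \ref{t:poly}}

Now let $n\ge2$, and write $P=\{\xi:|a_i\cdot\xi|\le1,\ 1\le i\le I\}$ with nonzero vectors $a_i$. Fix an even, nonnegative $\beta\in C_c^\infty(-1,1)$ with integral $1$. For $m\in\mathbb N$ and $R\in[1,2]$, let $b^m_R:=\one_{[-R,R]}*2^m\beta(2^m\cdot)$, and let $\Pi^m_R$ be the operator with multiplier $\prod_ib_R^m(a_i\cdot\xi)$. Its $i$th factor is
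\[
g\mapsto\int_\R\frac{\sin Rt}{\pi t}\,\widehat\beta(2^{-m}t)\,g(\cdot-ta_i)\,dt .
\]
Thus $\Pi_R^m$ is the convolution with an even measure, and these measures are dominated, for all $R\in[1,2]$, by one positive measure of mass $O(m^I)$. Let
\[
Q^m_R:=S_{RP}-\Pi^m_R,\qquad Q^m_*g:=\sup_{1\le R\le2}|Q_R^mg|,\qquad q:=4n+3 .
\]

The polyhedral Carleson--Hunt theorem states that $g\mapsto\sup_{R>0}|S_{RP}g|$ is bounded on $L^q(\T^n)$. It is due to Fefferman \cite{Fe2}, whose decomposition into the cones over the faces applies in every dimension (see also \cite{Sj} and, for transference, \cite{KT}). After scaling, it gives $\|Q_*^mg\|_{L^q(\mu_j)}\lesssim m^I\|g\|_{L^q(\mu_j)}$ for $2\pi N$-periodic $g$. All these multipliers are supported in $3P$, so $Q_*^mg\le|\phi|*Q_*^mg$ for a fixed Schwartz function $\phi$. By Jensen's inequality and \eqref{e:frost},
\begin{equation}\label{e:trace}
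\|Q_*^mg\|_{L^q(\nu_j)}\lesssim m^I\|g\|_{L^q(\mu_j)}.
\end{equation}

Call a $2\pi N$-periodic Lipschitz function $g$ \emph{$m$-tame} if $|g|\le1$ and $V_{2^m}g\le6C_0+4$ everywhere.

\begin{lemma}\label{l:tame}
If $g$ is $m$-tame and $R\in[1,2]$, then
\[
\|(\Pi_R^{m+1}-\Pi_R^m)g\|_\infty\lesssim m^I2^{-m}
\quad\text{and}\quad
\int(Q_*^mg)^q\,d\nu_j\lesssim m^{Iq}2^{m(2-q)}\mu_j(\{g\ne0\}).
\]
\end{lemma}

\begin{proof}
Let $\rho:=2^m$. For a fixed Schwartz function $\omega$ and $|\lambda|\ge1$, one integration by parts gives
\begin{equation}\label{e:window}
\bigg|\int_\R e^{i\lambda t}\rho^{-1}\omega(t/\rho)\,g(y-ta_i)\,dt\bigg|\lesssim\rho^{-1}.
\end{equation}
Telescoping writes $\Pi_R^{m+1}-\Pi_R^m$ as a sum of $I$ products, each of which contains a factor $(b_R^{m+1}-b^m_R)(a_i\cdot\xi)$. Applying this factor first and using \eqref{e:window}, we obtain the first estimate.

Next, fix $\varphi\in C_c^\infty(\R)$ equal to $1$ on $[-2,2]$. For $r\in\rho^{-1}\Z\cap[1,2]$, let $\Sigma_r$ be the operator with multiplier
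\[
1-\prod_{i=1}^I\prod_\pm\left[1-\varphi(\rho(a_i\cdot\xi\pm r))\right].
\]
Expanding the product, we see that $\Sigma_r$ is uniformly bounded on $L^1(\mu_j)$ and, by \eqref{e:window}, that $\|\Sigma_rg\|_\infty\lesssim1/\rho$. The multiplier of $Q_R^m$ vanishes unless $||a_i\cdot\xi|-R|\le1/\rho$ for some $i$. Hence $Q_R^m=Q_R^m\Sigma_r$ whenever $|R-r|\le1/\rho$. By \eqref{e:trace},
\[
\int(Q_*^mg)^q\,d\nu_j\le\sum_r\int(Q_*^m\Sigma_rg)^q\,d\nu_j\lesssim m^{Iq}\rho\cdot\rho^{1-q}\|g\|_{L^1(\mu_j)},
\]
which gives the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:poly}]
Let $\chi_m:=\min\{1,2^{-m}\dist(\cdot,\cB_{j,2^m})\}$, which is nonincreasing in $m$. By \eqref{e:outside}, $V_{2^m}(F\chi_m)\le3C_0+2$. Hence $F\chi_{m+1}$ and $g_{j,m}:=F(\chi_m-\chi_{m+1})$ are $m$-tame. Also, $g_{j,m}$ vanishes outside $\cB^+_{j,2^{m+1}}$.

In \eqref{e:goal}, it suffices by right continuity to consider those $R$ for which $\partial(RP)$ does not meet $N^{-1}\Z^n$. For such $R$, the operator $Q_R^m$ vanishes on $2\pi N$-periodic functions when $m$ is large. Iterating the identity
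\[
Q_R^m(F\chi_m)=Q_R^mg_{j,m}+(\Pi_R^{m+1}-\Pi_R^m)(F\chi_{m+1})+Q_R^{m+1}(F\chi_{m+1})
\]
and using Lemma \ref{l:tame}, we find that, for any $m_0\in\mathbb N$,
\begin{equation}\label{e:final}
\sup_{1\le R<2}|S_{RP}F|\le\sup_{1\le R\le2}|\Pi_R^{m_0}F|+Q_*^{m_0}[F(1-\chi_{m_0})]+\sum_{m\ge m_0}Q_*^mg_{j,m}+C\sum_{m\ge m_0}m^I2^{-m}.
\end{equation}

We evaluate \eqref{e:final} at $Nx$ and let $j\to\infty$. The first term tends to $0$ for $\nu$-almost every $x$, by \eqref{e:odd} and dominated convergence. By \eqref{e:trace}, Lemma \ref{l:tame}, and Proposition \ref{p:pack},
\[
\sum_j\int\left(Q_*^{m_0}[F(1-\chi_{m_0})]\right)^qd\nu_j<\infty
\quad\text{and}\quad
\bigg(\sum_j\int(Q_*^mg_{j,m})^q\,d\nu_j\bigg)^{1/q}\lesssim m^I2^{-m/q}.
\]
By Minkowski's inequality, the second and third terms of \eqref{e:final} therefore belong to $\ell^q$, as sequences in $j$, for $\nu$-almost every $x$. In particular, they tend to $0$. Letting $m_0\to\infty$ gives \eqref{e:goal}, and hence Theorem \ref{t:poly}.
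\end{proof}

\section{Proof of Theorem \ref{t:sharp}}\label{s:sharp}

We first show how to place a divergent Fourier series in fewer variables on a hyperplane.

\begin{lemma}\label{l:transfer}
Let $1\le d<n$, and let $\mathcal X$ stand for $L^1$ or $C$. Suppose that the rectangular sums of some $g\in\mathcal X(\T^d)$ diverge on a set of positive measure. Then there exists $f\in W^{1,1}(\T^n)\cap\mathcal X(\T^n)$ whose sums over the symmetric boxes with side ratios at most $2$ are unbounded at every point of a subset of $\{x_n=0\}$ of positive $\cH^{n-1}$ measure. If $d=1$, cubes suffice.
\end{lemma}

\begin{proof}
For some $\epsilon,c>0$, the limiting oscillation of the rectangular sums of $g$ exceeds $\epsilon$ on a set of measure greater than $c$. This persists if we subtract a trigonometric polynomial from $g$. Subtracting a close approximation, multiplying by a large constant, and approximating again, we obtain trigonometric polynomials $p_l$ with $\|p_l\|_{\mathcal X}\le2^{-l}$ whose maximal rectangular sums exceed $l$ on sets $A_l$ of measure greater than $c$.

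Let $k_l$ be the degree of $p_l$, and choose integers $N_l\ge10(k_l+1)$ with $N_{l+1}\ge10N_l$. Let $\Psi_l$ be the Fej\'er kernel of degree $\lfloor N_l/2\rfloor$, normalized by $\Psi_l(0)=1$. Then $\|\Psi_l\|_\infty=1$ and $\|\Psi_l\|_1\lesssim1/N_l$. With $x':=(x_1,\dots,x_d)$, let
\[
f:=\sum_lf_l,\qquad f_l(x):=e^{iN_l(x_1+\dots+x_d)}p_l(x')\Psi_l(x_n).
\]
By Bernstein's inequality, $\|\nabla f_l\|_1\lesssim2^{-l}$, and so $f\in W^{1,1}\cap\mathcal X$.

For $\lambda\in\Z^d$ with $|\lambda_i|\le k_l+1$, consider the box with half-sides $N_l+\lambda_1,\dots,N_l+\lambda_d$ and with all remaining half-sides equal to $N_l+\lambda_1$. On $\{x_n=0\}$, the corresponding sum of $f$ equals
\[
\sum_{l'<l}f_{l'}(x)+e^{iN_l(x_1+\dots+x_d)}\sum_{m_1\le\lambda_1,\dots,m_d\le\lambda_d}\widehat p_l(m)e^{im\cdot x'} .
\]
Up to a unimodular factor, each rectangular sum of $p_l$ is an alternating sum of $2^d$ such expressions, in which the first term cancels. Thus, if $x'\in A_l$, one of them has modulus at least $2^{-d}l$. Since $\limsup_lA_l$ has measure at least $c$, the lemma follows.
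\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
(i) Cover $E$ by finitely many small balls with $\sum r^{n-1}$ small. This produces smooth functions $u$ with $0\le u\le1$ which equal $1$ near $E$, are supported in any prescribed neighborhood of $E$, and have arbitrarily small $W^{1,1}$ norm.

We choose such functions $u_l$ and increasing symmetric cubes $Q_l$ inductively. We require that ${\rm supp}\,u_l\subset\{u_{l-1}=1\}$ for $l\ge2$, that $\|u_l\|_{W^{1,1}}\le2^{-l}$, and that $\|S_{Q_i}u_l\|_\infty\le2^{-l-3}$ for $i<l$. We then take $Q_l$ so large that $\|S_{Q_l}v_l-v_l\|_\infty\le1/8$, where $v_l:=\sum_{i\le l}(-1)^{i+1}u_i$. The limit $f:=\lim_lv_l$ belongs to $W^{1,1}$ and satisfies $0\le f\le1$. On $E$, we have $S_{Q_l}f\ge3/4$ for odd $l$ and $S_{Q_l}f\le1/4$ for even $l$.

(ii) Apply Lemma \ref{l:transfer} with $d=1$ to Kolmogorov's integrable function whose Fourier series diverges almost everywhere \cite{Ko}.

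(iii) Apply Lemma \ref{l:transfer} with $d=2$ to Fefferman's continuous function whose rectangular sums diverge everywhere \cite{Fe1}.

(iv) Let $n_k:=4^{k^2}$, and let $\epsilon_k(t)\in\{0,1,2,3\}$ be the residue of $\lfloor2n_kt/\pi\rfloor$ modulo $4$. These functions are independent and uniformly distributed on $\T$. The function $\gamma:=\sum_{k\ge1}n_k^{-2}\epsilon_k$ has bounded variation and takes values in $[0,1)$. It orders the points lexicographically by their digits $\epsilon_k$, and its level sets are null. Thus $E:=\{-1<x_2<\gamma(x_1)\}$ has finite perimeter.

Suppose that the rectangular sums of $\one_E$ converge at $(t,\gamma(t))$. Let the second index tend to infinity first, and use the bounded convergence of the Fourier series of the characteristic functions of intervals. It follows that the Fourier series of $\one_{A_t}$, where $A_t:=\{\gamma>\gamma(t)\}$, converges at $t$. Its Fej\'er means then converge as well.

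For almost every $t$ and all large $k$, the digits $\epsilon_1,\dots,\epsilon_{k-1}$ are constant within distance $1/(k^2n_{k-1})$ of $t$, by the Borel--Cantelli lemma. In this neighborhood,
\[
\{\epsilon_k>\epsilon_k(t)\}\subset A_t\subset\{\epsilon_k\ge\epsilon_k(t)\}.
\]
The Fej\'er kernel of degree $\sqrt{n_{k-1}n_k}$ has mass $o(1)$ outside this neighborhood, and it maps every function of $\epsilon_k$ to its mean value. Hence the corresponding Fej\'er mean of $\one_{A_t}$ at $t$ is at least $3/4-o(1)$ if $\epsilon_k(t)=0$, and at most $1/4+o(1)$ if $\epsilon_k(t)=3$. For almost every $t$, both cases occur infinitely often. The rectangular sums therefore diverge at $(t,\gamma(t))$ for almost every $t$, and these points form a set of $\cH^1$ measure at least $2\pi$.
\end{proof}

\end{document}
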